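\documentclass[prd,aps,twocolumn,a4paper,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hyperbolic conservation laws for relativistic elasticity
without constraint addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gundlach, Hawke and Erickson wrote relativistic hyperelasticity as
Eulerian conservation laws. They made these symmetric hyperbolic near
the unsheared state by adding constraints, which destroys the
conservation form. We show that both properties can be had together.
Consider matter with positive temperature and real, nonzero,
subluminal sound speeds, at any strain and with any crystal symmetry.
We prove that if it has any symmetric hyperbolic first-order
formulation, then it has one that consists only of conservation laws,
is generally covariant and causal, and has a convex entropy. This
happens if and only if the elasticity tensor is positive up to a null
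Lagrangian, and we give a crystal for which it fails. A second,
smaller system of conservation laws is strongly hyperbolic for all
such matter, and its weak solutions with constraint-satisfying data
are exactly the physical ones. In both systems the stress-energy
tensor remains symmetric and conserved when the constraints are
violated. For polyconvex matter in flat spacetime, the first system
extends to all values of its variables with a uniformly convex
entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The solid crust of a neutron star can be strongly deformed and shocked
in a merger or a starquake. Equations for simulating this need two
properties. They should be conservation laws, so that a
shock-capturing scheme finds the correct jump conditions. They should
also be hyperbolic for data that violate the integrability constraints
on the deformation, because truncation error produces such data.

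Gundlach, Hawke and Erickson (GHE) \cite{GHE} cast the theory of Carter
and Quintana \cite{CQ} in conservation form, but the resulting system
is not strongly hyperbolic. They obtained strong hyperbolicity by
adding constraints to the kinematic equations. Following Beig and
Schmidt \cite{BS}, they obtained symmetric hyperbolicity near the
unsheared state by also adding constraints to $\nabla_aT^{ab}=0$. The
added terms are not divergences. Those of the second kind also conflict
with the Bianchi identity once the constraints are violated.

The same difficulty appears in later work. LeFloch \cite{LeFloch}
treats the spacetime minors of the configuration gradient as
independent fields, as in Newtonian polyconvex elastodynamics
\cite{minors}. For causal polyconvex matter he obtains a convex
entropy, weak-strong stability and existence results that allow for
cavitation. His solutions remain subject to differential constraints.
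In Newtonian theories with curl constraints, one either symmetrises
with nonconservative Godunov-Powell terms, or keeps the conservation
form and adds cleaning fields \cite{DCP,DFGR}. Hyperbolicity of cleaned
systems has been checked for particular models, including surface
tension \cite{CPGD} and, with divergence cleaning, relativistic
magnetohydrodynamics \cite{HS}.

Here we remove the need for constraint addition. In
Sec.~\ref{sec:setting} we give the field equations and our assumptions.
In Sec.~\ref{sec:entropy} we compute the second variation of the
entropy current, on which the rest of the paper is based.

In Sec.~\ref{sec:hyp} we prove our main results. We determine exactly
when the equations are contained in a symmetric hyperbolic system, and
show that this system can then always be chosen in the conservative
gradient form of Godunov \cite{Godunov}. The idea of trading
differential constraints for auxiliary variables is not new
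\cite{Pennisi,NoteMat,Boillat}; in particular, \cite{NoteMat}
symmetrises constrained systems that have a convex supplementary law.
What we add is the necessary and sufficient condition for elasticity,
and an explicit potential that gives exact conservation, causality and
a symmetric stress-energy tensor at once. We then prove that a
covariant version of the curl cleaning of \cite{DCP,DFGR} is strongly
hyperbolic even where no symmetric formulation exists.

In Sec.~\ref{sec:solutions} we discuss smooth and weak solutions and the
coupling to gravity. In Sec.~\ref{sec:poly} we obtain a globally convex
entropy for polyconvex matter, using an extension argument given in
Appendix~\ref{app:convex}. Appendix~\ref{app:eos} contains two
equations of state: one to which all our results apply at all strains,
and one that has no symmetric hyperbolic formulation.

Our notation is close to that of \cite{GHE}. The signature is
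$(-+++)$. Indices $a,b,\dots$ refer to spacetime, $i,j,\dots$ to space
and $A,B,\dots$ to matter space. $D$ is the derivative with respect to
the field variables at fixed metric. By a conservation law we mean an
equation $\nabla_aF^a=0$ for a tensor $F^a$ that is an algebraic
function of the fields and the metric. In coordinates its only source
terms come from the connection, so there are none in inertial
coordinates on Minkowski spacetime.

\section{Kinematics and dynamics}
\label{sec:setting}

\subsection{Field equations}

A \emph{state} $w=(\psi^A{}_a,y)$ consists of the configuration
gradient and advected scalars $y=(s,c^I)$, $I=1,\dots,r$. Here $s$ is
the specific entropy. The $c^I$ are the components of the matter space
metric and of any other matter tensors, such as crystal axes. We
require that
\begin{equation}
j^a:=\frac{1}{3!}\epsilon^{abcd}\delta_{ABC}
\psi^A{}_b\psi^B{}_c\psi^C{}_d=:nu^a
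\end{equation}
is future-directed timelike, with $u^au_a=-1$. Then
$u^a\psi^A{}_a=0$, the matrix
$g^{AB}:=g^{ab}\psi^A{}_a\psi^B{}_b$ is positive definite, and
$n^2=\det g^{AB}$. The states form an open subset of a vector space of
dimension $13+r$. (Our $n$ counts matter coordinate volume. The particle
current of \cite{GHE} is $j^a$ times an advected scalar, which may be
included among the $c^I$.) We call a tensor \emph{spatial} if it is
orthogonal to $u^a$, and set $h_{ab}:=g_{ab}+u_au_b$.

The energy density is a smooth function $e(g^{AB},y)$. With
$\mu_{AB}:=2\,\partial e/\partial g^{AB}$, the stress-energy tensor is
\begin{equation}
\label{T}
T^{ab}=P^a{}_A\psi^{Ab}-e\,g^{ab},\quad
P^a{}_A:=\frac{\partial e}{\partial\psi^A{}_a}=\mu_{AB}\psi^{Ba}.
\end{equation}
The field equations are
\begin{equation}
\label{phys}
\nabla_aT^{ab}=0,\quad \nabla_{[a}\psi^A{}_{b]}=0,\quad
\nabla_a(c^Ij^a)=0 .
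\end{equation}
The spatial components $\psi^A{}_{[i,j]}=0$ are the constraints.

A \emph{physical weak solution} is a measurable $w$, with values locally
in a compact set of states, that obeys (\ref{phys}) in the sense of
distributions. Locally $\psi^A{}_a=\chi^A{}_{,a}$ with $\chi^A$
Lipschitz. Mollifying $\chi^A$ shows that
\begin{equation}
\label{minors}
\nabla_{[a}\bigl(\psi^A{}_b\psi^B{}_{c]}\bigr)=0,\qquad \nabla_aj^a=0
\end{equation}
then also hold in the sense of distributions.

\subsection{Conditions on the equation of state}

Because $e$ depends on $\psi^A{}_a$ only through $g^{AB}$,
\begin{equation}
\label{M}
M^{ab}{}_{AB}:=\frac{\partial^2e}{\partial\psi^A{}_a\partial\psi^B{}_b}
=-\mu_{AB}u^au^b+U^{ab}{}_{AB},
\end{equation}
where $U^{ab}{}_{AB}$ is spatial \cite{BS,GHE}. We write
$U(m):=U^{ab}{}_{AB}m^A{}_am^B{}_b$, and similarly for other quadratic
forms. The squared sound speeds in the unit spatial direction $\tau_a$
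are the eigenvalues of the form $U(\nu\otimes\tau)$ in $\nu^A$ relative
to $\mu(\nu)$.

Let $\mathcal K$ be a compact set of values of $(g^{AB},y)$. It may
contain arbitrarily large strains. We assume throughout that on
$\mathcal K$
\begin{gather}
e_s:=\partial e/\partial s>0, \tag{H1}\\
0<U(\nu\otimes\tau)<\mu(\nu)\quad\hbox{for }\nu\ne0,\ |\tau|=1 .
\tag{H2}
\end{gather}
That is, the temperature is positive and the sound speeds are real,
nonzero and subluminal.

Let $L^{ab}{}_{AB}$ be spatial and antisymmetric in each pair of
indices. Then $L(m)$ is a linear combination of the $2\times2$ minors of
$m$, that is, a null Lagrangian. These are exactly the quadratic forms
that vanish on matrices of rank one. A further condition, which may or
may not hold at a given state, is that for some such $L$
\begin{equation}
U(m)-L(m)>0\quad\hbox{for all spatial }m\ne0 . \tag{H3}
\end{equation}
This is the condition under which the constraint addition of
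\cite{BS,GHE} works. It is verified in \cite{GHE} near the unsheared
state of isotropic matter with positive shear modulus.

All three conditions are open, and we tacitly work on a small
neighbourhood of $\mathcal K$. If (H3) holds on $\mathcal K$, the
admissible $L$ at each state form a convex set. A partition of unity
then gives an admissible
$L^{ab}{}_{AB}=L_{ACBD}\psi^{Ca}\psi^{Db}$ with $L_{ACBD}$ smooth in
$(g^{AB},y)$.

We measure tensors with the positive metric $g_{ab}+2u_au_b$. States
with the same $(g^{AB},y)$ are related by a Lorentz transformation, so
covariant estimates that are uniform on $\mathcal K$ hold for all
velocities.

\section{The entropy current}
\label{sec:entropy}

\subsection{Currents and multipliers}

We collect the $35+r$ currents in (\ref{phys}) and (\ref{minors}) into
one object $F^a(w)$. It is defined by its pairing with multipliers
$\lambda=(\beta,\Lambda,N,\alpha,\gamma)$,
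\begin{align}
\lambda\cdot F^a:={}&\beta_bT^{ab}+\Lambda^{ab}{}_A\psi^A{}_b
+\tfrac12N^{abc}{}_{AB}\psi^A{}_b\psi^B{}_c\nonumber\\
&+(\alpha+\gamma_Ic^I)j^a,
\end{align}
where $\Lambda$ and $N$ are totally antisymmetric in their spacetime
indices and $N$ is antisymmetric in $AB$. Physical weak solutions are
those of $\nabla_aF^a=0$.

As the mathematical entropy current we take
\begin{equation}
\eta^a:=-f(y)\,j^a,\qquad f_s>0 .
\end{equation}
The freedom in $f$ is familiar from gas dynamics \cite{Harten}. The
$c^I$ do not jump across a shock with nonzero particle flux, so for any
such $f$ the condition $\nabla_a\eta^a\le0$ says that $s$ does not
decrease across the shock.

Given a state $w$ and a tensor $L$ as above, let $\theta:=nf_s/e_s>0$
and define $\lambda_0(w)$ by
\begin{gather}
\beta_a=\theta u_a,\quad
\Lambda^{ab}{}_A=2\theta u^{[a}Q^{b]}{}_A,\nonumber\\
N^{abc}{}_{AB}=3\theta u^{[a}L^{bc]}{}_{AB},
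\label{mult1}
\end{gather}
with
\begin{gather}
Q^b{}_A=P^b{}_A-L^{bc}{}_{AB}\psi^B{}_c,\nonumber\\
\gamma_I=\theta e_I/n-f_I,\qquad \alpha=-f-\gamma_Ic^I .
\label{mult2}
\end{gather}
A subscript $I$ on $e$ or $f$ denotes $\partial/\partial c^I$. Holding
$w$ fixed, we study the function of a second state $w'$
\begin{equation}
\Psi^a(w'):=\eta^a(w')-\lambda_0(w)\cdot F^a(w').
\end{equation}

\subsection{First and second variation}

Normalise a future causal covector $t_a$ by $t_au^a=1$, so that
$t_a=-u_a+\tau_a$ with $\tau_a$ spatial and $|\tau|\le1$. Define
\begin{equation}
\nu'^A:=u^a\psi'^A{}_a,\qquad w'':=(\psi'-\nu'\otimes t,\ y').
\end{equation}
By antisymmetry, the contraction of $t_a$ with any current in $\Psi^a$
other than $T^{ab}$ is the same at $w'$ and $w''$. In particular
$t_aj''^a=t_aj'^a>0$. As also $u^a\psi''^A{}_a=0$, $w''$ is a state with
4-velocity $u^a$. From (\ref{T}),
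$-t_au_bT'^{ab}=e(w'')+\Delta$, where
\begin{equation}
\label{Delta}
\Delta:=e(w')-t_aP'^a{}_A\nu'^A-e(w'').
\end{equation}
Hence we have the exact identity
\begin{align}
t_a\Psi^a(w')={}&\theta\Delta
+\theta\bigl[e(w'')-Q\cdot\psi''-\tfrac12L(\psi'')\bigr]\nonumber\\
&-n''\rho(y'),
\label{split}
\end{align}
where $\rho(y'):=f(y')+\alpha+\gamma_Ic'^I$. It uses (\ref{mult1}) but
not (\ref{mult2}).

Now put $w'=w+\delta w$, and write
\begin{equation}
\nu^A:=u^a\delta\psi^A{}_a,\qquad m:=\delta\psi-\nu\otimes t .
\end{equation}
Then $m$ is spatial, and $\delta w\mapsto(\nu,m,\delta y)$ is a linear
isomorphism. By Taylor's formula and (\ref{M}),
\begin{equation}
\Delta=\tfrac12\bigl[\mu(\nu)-U(\nu\otimes\tau)\bigr]+O(|\delta w|^3).
\end{equation}
By (\ref{mult2}), $\rho=0$ and $\rho_y=\theta e_y/n$ at $y'=y$. The
first variation of (\ref{split}) is therefore
\begin{equation*}
\theta\bigl[P\cdot m+e_y\delta y-Q\cdot m-L(\psi,m)\bigr]
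-\theta e_y\delta y=0 .
\end{equation*}
The causal covectors span the cotangent space, so we have shown that
\begin{equation}
\label{Gibbs}
D\eta^a=\lambda_0\cdot DF^a .
\end{equation}
Let $H^a$ be the Hessian of $\Psi^a$ at $w'=w$. Differentiating
(\ref{Gibbs}) gives
\begin{equation}
\label{Hsym}
H^a(v',v)=(D\lambda_0\,v')\cdot(DF^a\,v).
\end{equation}
The second variation of (\ref{split}) gives
\begin{align}
\theta^{-1}t_aH^a(\delta w)={}&\mu(\nu)-U(\nu\otimes\tau)
+U(m)-L(m)\nonumber\\
&+2B(m,\delta y)+e_{yy}(\delta y)\nonumber\\
&-(e_s/f_s)f_{yy}(\delta y),
\label{H}
\end{align}
where $B(m,\delta y):=n\,[D_\psi(e_y/n)\,m]\,\delta y$ does not depend
on $f$.

\subsection{Positivity}

We choose $f=-\exp(-\kappa_1s)-\frac12\kappa_2|c|^2$. The last line of
(\ref{H}) becomes
\begin{equation}
e_s\bigl[\kappa_1\delta s^2
+\kappa_2\kappa_1^{-1}\exp(\kappa_1s)\,|\delta c|^2\bigr].
\end{equation}
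Taking first $\kappa_1$ and then $\kappa_2$ large makes this exceed any
given multiple of $|\delta y|^2$ on $\mathcal K$. It then controls the
second line of (\ref{H}), at the cost of an arbitrarily small multiple
of $|m|^2$. By (H2), $\mu(\nu)-U(\nu\otimes\tau)$ is positive definite
for $|\tau|\le1$. Hence, uniformly on $\mathcal K$ and for all causal
$t_a$:
\begin{itemize}
\item[(P1)] With $L=0$, $t_aH^a$ is positive on all $\delta w\ne0$ for
which $m$ has rank at most one.
\item[(P2)] If (H3) holds and $L$ is admissible, $t_aH^a$ is positive
definite.
\end{itemize}

\section{Hyperbolicity}
\label{sec:hyp}

\subsection{Overview}

By a \emph{symmetric extension} at a state $w$ we mean a system
\begin{equation}
\label{ext}
S^a(Y)\,\partial_aY=R(Y)
\end{equation}
in Minkowski spacetime, with any number of unknowns, together with a
smooth map $Y=Y(\chi,\psi,y)$ whose derivative with respect to $\psi$ is
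injective. We require that the matrices $S^a$ are symmetric, that
$-u_aS^a$ is positive definite at $w$, and that (\ref{ext}) holds at any
point where (\ref{phys}) does. No conservation form is required. This
covers symmetrisation by constraint addition, by adding minors, and by
adding cleaning fields.

We will show that, under (H1) and (H2), the following three statements
are equivalent.
\begin{itemize}
\item[(a)] There is a symmetric extension at each state over
$\mathcal K$.
\item[(b)] (H3) holds on $\mathcal K$.
\item[(c)] There is a single generally covariant symmetric extension of
the form
\begin{equation}
\label{Godunov}
\nabla_a\,\frac{\partial X^a}{\partial Y}=0,
\end{equation}
defined near all the physical states over $\mathcal K$, such that
$t_aD^2X^a$ is positive definite for \emph{every} future causal $t_a$.
Its currents include a symmetric stress-energy tensor. On physical
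states they reduce to $F^a$ or to zero, and its entropy current reduces
to $\eta^a$.
\end{itemize}
Clearly (c) implies (a). We prove that (a) implies (b) in
Sec.~\ref{sec:nec}, and that (b) implies (c) in Sec.~\ref{sec:suff}.

In Sec.~\ref{sec:strong} we show that, whether or not (H3) holds, the
conservation laws (\ref{clean1}) and (\ref{clean2}) are strongly
hyperbolic with a smooth symmetriser, on any spacelike slicing. Neither
system needs the constraints for its hyperbolicity.

\subsection{A necessary condition}
\label{sec:nec}

Beig \cite{Beig} asked when a second-order hyperbolic system has a
symmetric hyperbolic reduction, and \cite{GMG} relates this to the
existence of a positive conserved energy. We show that in elasticity
any such energy yields (H3).

Assume a symmetric extension at $w$. Work in the rest frame, with a
matter space basis in which $\mu_{AB}=\delta_{AB}$. For a unit vector
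$\xi$ let $\mathcal A(\xi)$ be the matrix $U^{ij}{}_{AB}\xi_i\xi_j$.
Let $q^a$ be the symmetric bilinear forms on variations $\delta\psi$
obtained by pulling back $S^a$. Then $q^0$ is positive definite. We
abbreviate the variation $\delta\psi_t=\nu$, $\delta\psi_i=p\,\xi_i$ as
$(\nu,p)$.

Take $y$ constant, and let $\psi$ depend on $t$ and $x:=\xi_ix^i$. For
any $\nu$ and $p$, the derivatives
\begin{equation}
\partial_x\psi=(\nu,p),\qquad \partial_t\psi=(\mathcal Ap,\nu)
\end{equation}
obey (\ref{phys}) at the point in question. Insert them into
(\ref{ext}), and subtract the case $\nu=p=0$ to remove all lower-order
terms. This gives
\begin{equation}
q^0\bigl((\nu',p'),(\mathcal Ap,\nu)\bigr)
=-\xi_iq^i\bigl((\nu',p'),(\nu,p)\bigr),
\end{equation}
so the left-hand side is symmetric under exchange of the two pairs.
Define the positive definite matrix $Z$, which does not depend on $\xi$,
by $\nu'\cdot Z\nu:=q^0((\nu',0),(\nu,0))$. Applying the symmetry to the
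pairs $(\nu,0)$ and $(0,p)$ gives
\begin{equation}
\label{ZA}
\nu\cdot Z\mathcal A(\xi)\,p=q^0(p\otimes\xi,\nu\otimes\xi).
\end{equation}
Thus $Z\mathcal A(\xi)$ is symmetric, and so $Z$ commutes with every
$\mathcal A(\xi)$.

Let $\Pi_k$ be the eigenprojectors of $Z$, with eigenvalues $d_k>0$. For
spatial $m$ put
\begin{equation}
\bar U(m):=\sum_kd_k^{-1}q^0(\Pi_km,\Pi_km).
\end{equation}
This form is positive definite. By (\ref{ZA}),
\begin{equation}
\bar U(p\otimes\xi)=\sum_k\Pi_kp\cdot\mathcal A(\xi)\Pi_kp
=U(p\otimes\xi).
\end{equation}
Hence $L:=U-\bar U$ vanishes on matrices of rank one, and (H3) holds.

\subsection{Symmetric hyperbolicity in conservation form}
\label{sec:suff}

\paragraph*{The potential}

Assume (H3). We treat the state and the multipliers as independent
unknowns $Y=(w,\lambda)$, with $48+2r$ components, and define
\begin{equation}
z:=\lambda-\lambda_0(w).
\end{equation}
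The physical states are those with $z=0$. Write $z=(z_b,\hat z)$, where
$z_b$ is the part belonging to $\beta_b$. With a constant $\kappa_0>0$,
define
\begin{gather}
K^a(z,z):=\kappa_0\bigl(k^{abc}z_bz_c+u^a|\hat z|^2\bigr),\\
k^{abc}:=2u^au^bu^c+3u^{(a}h^{bc)} .
\end{gather}
Our potential is
\begin{equation}
\label{X}
X^a:=\lambda\cdot F^a(w)-\eta^a(w)+\tfrac12K^a(z,z).
\end{equation}
Using (\ref{Gibbs}), the equations (\ref{Godunov}) read
\begin{gather}
\nabla_a\bigl(F^a+K^az\bigr)=0,
\label{sys1}\\
\nabla_a\bigl[z\cdot DF^a-K^a(z,D\lambda_0)
+\tfrac12(DK^a)(z,z)\bigr]=0,
\label{sys2}
\end{gather}
where $D$ acts on $w$, and in the last term $z$ is held fixed. For $z=0$
the currents in (\ref{sys1}) are the physical ones and those in
(\ref{sys2}) vanish identically.

\paragraph*{Symmetry}

$X^a$ is built from $Y$, the metric and the volume form. Therefore
(\ref{Godunov}) can be written as $D^2X^a\,\nabla_aY=0$, whose principal
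part is symmetric. Smooth solutions also conserve the entropy current
\begin{equation}
\mathcal S^a:=Y\cdot\frac{\partial X^a}{\partial Y}-X^a,
\end{equation}
which equals $\eta^a$ at $z=0$. This is the usual structure of a
divergence-type theory \cite{RS,GL}.

The current conjugate to $\beta_b$ is
\begin{equation}
\label{Text}
\mathcal T^{ab}=T^{ab}(w)+\kappa_0k^{abc}z_c .
\end{equation}
It is symmetric for all $z$, because $k^{abc}$ is totally symmetric and
$w$ is independent of $\beta_b$. This is the reason for keeping $w$ as a
separate unknown.

\paragraph*{Positive definiteness}

At $z=0$, with $\delta z=\delta\lambda-D\lambda_0\,\delta w$, the second
variation of (\ref{X}) is
\begin{align}
D^2X^a(\delta Y)&=2\,\delta\lambda\cdot DF^a\delta w-H^a(\delta w)
+K^a(\delta z)\nonumber\\
&=H^a(\delta w)+2\,\delta z\cdot DF^a\delta w+K^a(\delta z),
\end{align}
where the second line uses (\ref{Hsym}). For $|\tau|\le1$,
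\begin{equation*}
t_ak^{abc}z_bz_c=2(u^bz_b)^2+2(u^bz_b)(\tau^cz_c)+h^{bc}z_bz_c .
\end{equation*}
The smallest eigenvalue of this form is at least $(3-\sqrt5)/2>1/3$. By
(P2) and compactness there are $C_1,C_2>0$, independent of $\kappa_0$,
such that
\begin{equation}
t_aD^2X^a(\delta Y)\ge C_1|\delta w|^2-2C_2|\delta w||\delta z|
+\frac{\kappa_0}{3}|\delta z|^2 .
\end{equation}
Fix $\kappa_0>3C_2^2/C_1$, so that the right-hand side is positive
definite. By continuity and compactness, $t_aD^2X^a$ remains positive
definite for $|z|<z_*$. The constant $z_*>0$ is the same for all states
over $\mathcal K$, all velocities and all causal $t_a$.

It follows that (\ref{sys1},\ref{sys2}) is symmetric hyperbolic on every
spacelike slice. No causal covector is characteristic, so all modes,
physical or not, are slower than light. The density $t_a\mathcal S^a$ is
the Legendre transform of $t_aX^a$, and so has positive definite Hessian
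as a function of the conserved densities. This proves (c).

\subsection{Strong hyperbolicity in conservation form}
\label{sec:strong}

We now drop (H3). Introduce three vector fields $\phi^{Aa}$, and
consider the $25+r$ conservation laws
\begin{gather}
\nabla_aT^{ab}(w)=0,\qquad\nabla_a(c^Ij^a)=0,
\label{clean1}\\
2\nabla_{[a}\psi^A{}_{b]}+\epsilon_{abcd}\nabla^c\phi^{Ad}=0,\qquad
\nabla_a\phi^{Aa}=0 .
\label{clean2}
\end{gather}
In inertial coordinates, suppressing $A$ and using
$\psi_t=-v^j\psi_j$, (\ref{clean2}) becomes
\begin{align}
\partial_t\vec\psi+\nabla(\vec v\cdot\vec\psi)
+\mathrm{curl}\,\vec\phi&=0,\label{c1}\\
\partial_t\vec\phi-\mathrm{curl}\,\vec\psi+\nabla\phi^0&=0,\label{c2}\\
\partial_t\phi^0+\mathrm{div}\,\vec\phi&=0 .\label{c3}
\end{align}
These are the cleaning terms of \cite{DCP,DFGR} with both cleaning
speeds equal to that of light, applied to the conservative kinematic
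equation. The densities other than $\phi$ are the usual ones, so the
recovery of the primitive variables is unaffected.

The principal symbol does not depend on $\phi$. We analyse it at a
point, in an orthonormal frame whose time direction $t_a$ is normal to
the slice. We use $H^a$ with $L=0$.

\paragraph*{The time direction}

Suppose that a variation $v$ is annihilated by the coefficient of
$\partial_t$. By (\ref{c1}--\ref{c3}), $\delta\phi=0$ and $\delta\psi$
is proportional to $t_a$, so that $m=0$. The variations of the densities
of all minors then vanish, and by (\ref{clean1}) so do those of the
other currents. Thus $t_aDF^av=0$. Now (\ref{Hsym}) and (P1) give $v=0$.
Linearised plane waves in a unit direction $\xi$ therefore obey an
equation $\partial_tv+\mathcal P\,\partial_xv=0$.

\paragraph*{Unphysical modes}

Take $\xi$ along the $x$ axis. For each $A$, (\ref{c1}--\ref{c3})
contain closed equations for the variations of the three pairs
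\begin{equation}
\label{pairs}
(\psi_y,-\phi_z),\qquad(\psi_z,\phi_y),\qquad(\phi^0,\phi_x).
\end{equation}
Each pair $(p_1,p_2)$ obeys $\partial_tp_1+\partial_xp_2=0$ and
$\partial_tp_2+\partial_xp_1=0$. Hence the subspace $V_0$ on which these
variations vanish is invariant under $\mathcal P$, and $\mathcal P^2=1$
on the quotient by $V_0$.

\paragraph*{Physical modes}

A plane wave in $V_0$ obeys the linearisation of (\ref{phys}), and hence
of $\nabla_aF^a=0$. So $t_aDF^a\mathcal Pv=\xi_aDF^av$ for $v\in V_0$,
and (\ref{Hsym}) gives
\begin{equation}
\label{selfadj}
t_aH^a(v',\mathcal Pv)=\xi_aH^a(v',v),\qquad v,v'\in V_0 .
\end{equation}
On $V_0$, each $\delta\psi^A$ lies in the plane spanned by $t_a$ and
$\xi_a$. Define $m$ using any future causal covector in this plane. Then
each $m^A$ lies on the line in this plane that annihilates $u^a$, so $m$
has rank at most one. By (P1), the forms $t_aH^a$ and
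$(t_a\pm\xi_a)H^a$ are positive definite on $V_0$. With (\ref{selfadj}),
$\mathcal P$ is self-adjoint on $V_0$ and its eigenvalues there lie
strictly between $-1$ and $1$.

\paragraph*{The symmetriser}

The spectra on $V_0$ and on the quotient are disjoint. Hence $V_0$ has
an invariant complement $V_1$, on which $\mathcal P^2=1$. The associated
projectors are contour integrals of the resolvent of $\mathcal P$, and
so depend smoothly on the state, the metric and $\xi$. Splitting
$v=v_0+v_1$ accordingly, define
\begin{equation}
\mathcal H(v):=t_aH^a(v_0)+|v_1|^2+|\mathcal Pv_1|^2 .
\end{equation}
This form is smooth and positive definite, and $\mathcal P$ is
self-adjoint with respect to it. We have thus proved strong
hyperbolicity for all values of $\phi$. The physical characteristic
speeds may cross each other, and no characteristic variables are needed.

\section{Solutions}
\label{sec:solutions}

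\subsection{Local existence and coupling to gravity}

For simplicity we take the slices to be 3-tori. We use the following
standard result (\cite{Taylor}, Sec.~5.2). Suppose a quasilinear
first-order system has smooth coefficients, and its symbol has a
positive symmetriser that is smooth in the unknowns and the unit wave
vector. Then data in the Sobolev space $H^k$, $k\ge3$, with values in a
compact subset of the state space, have a unique local solution in
$H^k$, which is smooth if the data are. This applies to both of our
systems, whether or not the data obey $\psi^A{}_{[i,j]}=0$.

In harmonic coordinates, the reduced Einstein equations are symmetric
hyperbolic in $g_{ab}$ and its first derivatives \cite{FM}. Our matter
equations contain no higher derivatives of the metric, and the
stress-energy tensors contain no derivatives at all. The coupled
principal symbol is therefore block diagonal, and the same existence
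result applies. The source, which is (\ref{Text}) or $T^{ab}(w)$, is
symmetric and conserved on \emph{every} solution. Hence the usual
Bianchi identity argument propagates the harmonic gauge and the Einstein
constraints, even if the elastic constraints are violated.

\subsection{Weak solutions}

A physical weak solution solves (\ref{sys1},\ref{sys2}) with $z=0$, and
(\ref{clean1},\ref{clean2}) with $\phi=0$. Conversely, a weak solution
of either system in which the auxiliary fields vanish is physical. The
jump conditions are therefore those of \cite{GHE}, for shocks of any
strength between states over $\mathcal K$.

For the second system we can say more. Let the spacetime be smooth and
globally hyperbolic, with Cauchy surface $t=0$. Consider any locally
bounded weak solution for $t>0$ whose initial data have $\phi=0$ and a
curl-free spatial configuration gradient $\psi_0$. Extend $\psi$ and
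$\phi$ by zero to $t<0$. In terms of differential forms, the weak form
of (\ref{clean2}) with these data is
\begin{equation}
d\psi+{*}d\phi=\delta(t)\,dt\wedge\psi_0,\qquad d{*}\phi=0 .
\end{equation}
The right-hand side of the first equation is closed, and so
$d{*}d\phi=0$. Together with $d{*}\phi=0$, this is the homogeneous Hodge
wave equation for $\phi$. A distributional solution of a normally
hyperbolic equation that vanishes in the past of a Cauchy surface
vanishes everywhere (\cite{BGP}, Theorem~3.1.1). Hence $\phi=0$. We have
shown that \emph{all} weak solutions with such data are physical,
whatever discontinuities they contain.

In particular, smooth constraint-satisfying data have a smooth physical
solution. Setting $z=0$ turns it into a solution of
(\ref{sys1},\ref{sys2}). By uniqueness, smooth solutions of that system
also preserve $z=0$ and $\psi^A{}_{[i,j]}=0$.

\subsection{Constraint damping}

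As in \cite{DCP}, one may add $-\kappa\vec\phi$ and $-\kappa\phi^0$,
with $\kappa>0$, to the right-hand sides of (\ref{c2}) and (\ref{c3}).
This changes neither the principal part nor the conservation of $\vec
\psi$, energy and momentum. In Minkowski spacetime,
$\mathrm{curl}\,\vec\psi$, $\vec\phi$ and $\phi^0$ obey a closed linear
system for any weak solution. Its transverse and longitudinal Fourier
modes $\exp(\omega t+i\vec k\cdot\vec x)$ obey, respectively,
\begin{equation}
\omega^2+\kappa\omega+|\vec k|^2=0,\qquad
(\omega+\kappa)^2+|\vec k|^2=0 .
\end{equation}
On a torus $\mathrm{curl}\,\vec\psi$ has no mode with $\vec k=0$, so
every Fourier mode of the constraint violation decays exponentially.

\section{Polyconvex matter}
\label{sec:poly}

The intermediate states in a numerically captured strong shock need not
have small $z$. For polyconvex matter in Minkowski spacetime, we now
remove the restriction $|z|<z_*$.

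Assume that (H2) holds at all strains, and that in the rest frame
\begin{equation}
e=G(\Phi),\qquad \Phi:=(\psi^A,\ \psi^A\wedge\psi^B,\ n,\ ns,\ nc^I).
\end{equation}
Here $G$ is a smooth, rotation-invariant function on a convex open set,
with positive definite Hessian and $\partial G/\partial(ns)>0$. This is
a strict version of the polyconvexity condition of \cite{LeFloch}, with
the advected scalars included.

Take $f=s$. Keep (\ref{mult1}), but instead of (\ref{mult2}) define
$\theta$, $Q$, $L$, $\alpha$ and $\gamma$ by requiring that
\begin{equation}
DG(\Phi)\,\Phi''=Q\cdot\psi''+\tfrac12L(\psi'')+n''\rho(y')/\theta
\end{equation}
term by term in the components of $\Phi''$. Then (\ref{split}) gives
\begin{multline}
\label{Bregman}
\theta^{-1}t_a\bigl[\Psi^a(w')-\Psi^a(w)\bigr]\\
=\Delta+G(\Phi'')-G(\Phi)-DG(\Phi)(\Phi''-\Phi).
\end{multline}
Along the segment from $w'$ to $w''$ the current $j^a$ is affine, so the
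segment consists of states. Its direction is $-\nu'\otimes t$ with $t_a$
causal. By (\ref{M}) and (H2), $e$ is strictly concave along it if
$\nu'\ne0$, and then $\Delta>0$ by (\ref{Delta}). Hence (\ref{Bregman})
is positive for all $w'\ne w$, and has positive definite Hessian at
$w'=w$. In particular (\ref{Gibbs}) and the conclusion of (P2) hold,
which is all that Sec.~\ref{sec:suff} uses.

Fix an inertial frame and any compact set $\mathcal W$ of states. Let
$\Sigma$ be the set of $Y=(w,\lambda_0(w))$ with $w\in\mathcal W$. For
$Y,Y'\in\Sigma$, (\ref{X}) gives
\begin{equation*}
X^0(Y)-X^0(Y')-DX^0(Y')(Y-Y')=\Psi^0(w')-\Psi^0(w),
\end{equation*}
which is positive for $Y\ne Y'$. By Appendix~\ref{app:convex}, there is a
smooth $\tilde X^0$ on all of $\mathbb R^{48+2r}$ that equals $X^0$ near
$\Sigma$ and whose Hessian is bounded above and below by positive
constants. Let $\tilde X^i$ be $X^i$ times a cutoff function that equals
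one near $\Sigma$. Then
\begin{equation}
\label{global}
\partial_t\,\frac{\partial\tilde X^0}{\partial Y}
+\partial_i\,\frac{\partial\tilde X^i}{\partial Y}=0
\end{equation}
agrees with (\ref{sys1},\ref{sys2}) near $\Sigma$.

The map from $Y$ to the conserved densities in (\ref{global}) is a
diffeomorphism of $\mathbb R^{48+2r}$, the fluxes are globally
Lipschitz, and the entropy is uniformly convex. There are no
inadmissible states and no differential constraints. For such systems, a
bounded entropy solution coincides with a Lipschitz solution that has
the same data (\cite{Dafermos}, Chapter~5). Hence a smooth physical
solution with values in $\mathcal W$ is unique among all bounded entropy
solutions of (\ref{global}). Far from $\Sigma$, we claim neither
covariance nor causality for (\ref{global}).

\section{Conclusions}

We have shown that relativistic elasticity does not force a choice
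between conservation form and hyperbolicity. For matter obeying (H1) and
(H2), any symmetric extension implies (H3), and (H3) gives a causal,
covariant system of conservation laws with a convex entropy. This covers
the nearly unsheared states of \cite{GHE}, and all strains for the first
equation of state in Appendix~\ref{app:eos}. Where (H3) fails, symmetric
hyperbolicity is impossible without introducing higher derivatives or
nonlocal variables, but strong hyperbolicity in conservation form is
still available.

The two systems have different uses. The symmetric one brings elasticity
within the theory of conservation laws with a convex entropy and no
involutions. It is large, and we have not tried to minimise its size.
Nor have we shown that its discontinuous solutions stay at $z=0$. The
strongly hyperbolic one adds twelve fields with linear fluxes to the
scheme of \cite{GHE}, and its weak solutions provably stay physical. We
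have not tested either system numerically.

Our assumptions exclude zero temperature and zero shear modulus. In
particular, the coupling of a crust to a fluid core requires a separate
treatment.

\appendix

\section{Convex extension}
\label{app:convex}

Results of the following kind are known in convex analysis \cite{Yan};
we give the short proof. Suppose that $X^0$ is smooth near a compact set
$\Sigma$, that $D^2X^0$ is positive definite on $\Sigma$, and that on
$\Sigma$ the function lies strictly above its tangent plane at any other
point of $\Sigma$. Then there are $\varepsilon>0$ and a compact
neighbourhood $\mathcal N$ of $\Sigma$ such that, for
$Y,Y'\in\mathcal N$,
\begin{equation}
\label{support}
X^0(Y)\ge X^0(Y')+DX^0(Y')(Y-Y')+\varepsilon|Y-Y'|^2 .
\end{equation}
For nearby pairs this follows from the Hessian, and for the other pairs
from continuity and compactness.

For any $Y$, let $\hat X(Y)$ be the supremum of the right-hand side of
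(\ref{support}) over $Y'\in\mathcal N$. Then $\hat X=X^0$ on
$\mathcal N$. Moreover, $\hat X-\varepsilon|Y|^2$ is a supremum of affine
functions with bounded slopes, and so is convex and Lipschitz. The
mollification $\hat X_\delta$ therefore has bounded Hessian, which is at
least $2\varepsilon$. Let $\zeta$ be a cutoff function supported in the
interior of $\mathcal N$ and equal to one near $\Sigma$, and set
\begin{equation}
\tilde X^0:=\hat X_\delta+\zeta\,(X^0-\hat X_\delta).
\end{equation}
The second term tends to zero in $C^2$ as $\delta\to0$. For small
$\delta$, the Hessian of $\tilde X^0$ is thus bounded and at least
$\varepsilon$, and $\tilde X^0=X^0$ near $\Sigma$.

\section{Equations of state}
\label{app:eos}

Both examples are homogeneous, with $r=0$.

\paragraph*{A solid that is causal at all strains}

Let $J_1$ and $J_2$ be the first two elementary symmetric functions of
the matrix $g^{AB}$, so that
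\begin{equation}
J_1=\sum_A|\psi^A|^2,\qquad J_2=\sum_{A<B}|\psi^A\wedge\psi^B|^2,
\end{equation}
with Lorentzian norms. For $a_1,a_2>0$ and $1<\Gamma\le2$, consider the
Mooney-Rivlin type law
\begin{equation}
e=n+n^\Gamma\exp(s)+a_1J_1+a_2J_2 .
\end{equation}
Clearly (H1) holds. As a function of $(n,ns)$, the second term has
positive definite Hessian because $\Gamma>1$. Hence $e$ has the form
assumed in Sec.~\ref{sec:poly}. The Hessians of the minors with respect
to $\psi$ are null Lagrangians, so (H3) holds, and with it the lower
bound in (H2).

The upper bound says that $e$ has negative second derivative along
$\psi+\ell\,\nu\otimes t$ at $\ell=0$, for null $t_a$ and $\nu\ne0$. We
check this term by term. $J_1$ is affine in $\ell$. Each term of $J_2$
is quadratic in $\ell$, with leading coefficient
$|t\wedge\omega|^2=-(t\cdot\omega)^2\le0$, where
$\omega=\nu^A\psi^B-\nu^B\psi^A$. The current is $j^a+\ell\,b^a$ for
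some vector $b^a$ with $t_ab^a=0$, so $b^ab_a\ge0$. Hence $n^2$ is
concave in $\ell$, and so is $n^\Gamma=(n^2)^{\Gamma/2}$. Finally,
\begin{equation}
d^2n/d\ell^2=-h_{ab}b^ab^b/n<0,
\end{equation}
because differentiating $\psi^A{}_aj^a=0$ gives
$\psi^A{}_ab^a=-n\nu^A\ne0$. Thus (H1)--(H3) hold at every state.

\paragraph*{A crystal with no symmetric extension}

For a symmetric matrix $E$ define
\begin{align}
\mathcal B(E):={}&E_{11}^2+E_{33}^2+4E_{12}^2+4E_{23}^2\nonumber\\
&-2E_{11}E_{22}-4E_{22}E_{33}-4E_{11}E_{23}.
\end{align}
If $E$ is the symmetric part of $\nu\otimes\tau$ and
$p=(\nu_1,\nu_3,\nu_2)$, direct substitution gives
\begin{equation}
\mathcal B=\sum_{i\bmod3}\bigl(p_i^2\tau_i^2+p_i^2\tau_{i+1}^2
-2p_ip_{i+1}\tau_i\tau_{i+1}\bigr).
\end{equation}
Choi and Lam \cite{CL} showed that this form is nonnegative but is not a
sum of squares of bilinear forms. The sums of squares form a closed
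cone. Hence, for small $\varepsilon>0$, the form
$\mathcal B_\varepsilon:=\mathcal B+\varepsilon\,\mathrm{tr}\,E^2$ is
positive for $\nu,\tau\ne0$ and is still not a sum of squares.

Now let
\begin{equation}
e=n\bigl[1+s+a\,\mathcal B_\varepsilon(g^{AB}-\delta^{AB})\bigr],
\qquad s>0 .
\end{equation}
At the stress-free state $g^{AB}=\delta^{AB}$ we have $e_s=1$ and
$\mu_{AB}=(1+s)\delta_{AB}$. As $n$ is affine along spatial rank-one
lines, $U(\nu\otimes\tau)=8a\,\mathcal B_\varepsilon(E)$. For small
$a>0$, (H1) and (H2) hold. If (H3) held, $U-L$ would be a sum of squares
of linear forms, and so $U(\nu\otimes\tau)$ would be a sum of squares of
bilinear forms, which it is not. By Sec.~\ref{sec:nec}, this crystal has
no symmetric extension at that state, although
(\ref{clean1},\ref{clean2}) is well posed near it.

\end{document}
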